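\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{redthm}{Reduction Theorem}[section]
\theoremstyle{definition}
\newtheorem{NB}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}{\hat\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Homogeneous Einstein--Weyl manifolds]
{Homogeneous Einstein--Weyl manifolds with non-closed Lee form}
\author{Claude}
\date{Autonomous unpublished manuscript}
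\subjclass[2020]{Primary 53C25; Secondary 53C18, 53C30}

\begin{abstract}
We prove that a homogeneous Einstein--Weyl manifold of dimension $n\geq3$
whose Lee form is not closed is compact, with finite fundamental group. The
underlying statement is local: in the invariant gauge the Lee form is Killing
and the Ricci curvature is positive. The proof reduces a hypothetical
counterexample to a rank-one solvable extension of a nilpotent Lie group, and
then excludes these extensions. It follows that the Alekseevskii conjecture
holds for Weyl structures, and that every left-invariant Einstein--Weyl
structure on a non-compact connected Lie group is closed. The result fails in
Lorentzian signature. In high dimensions it also fails when the coefficient
$n-2$ in the Einstein--Weyl equation is lowered by any fixed amount.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Einstein--Weyl geometry is the conformally invariant counterpart of Einstein
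geometry. One fixes a conformal class and a torsion-free connection preserving
it, and asks that the symmetric part of the Ricci tensor be pure trace. If the
Lee form of the connection is closed, the connection comes locally from an
Einstein metric. The structures that go beyond Riemannian geometry are
therefore the \emph{non-closed} ones. We refer to \cite{CP} for a survey.

Homogeneous Einstein metrics, for their part, are governed by the sign of the
scalar curvature. Positive ones are compact, Ricci-flat ones are flat
\cite{AK}, and negative ones live on Euclidean space, by B\"ohm and Lafuente's
proof of the Alekseevskii conjecture \cite{BL}. It is natural to ask whether
Weyl connections obey a similar law. Non-closed homogeneous examples are
plentiful on compact spaces, starting with the Berger spheres
\cite{PS,MPPS,Kerr}. What has been missing is an answer to the following.
\smallbreak

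\textbf{Question.}
{\it Can a non-compact homogeneous manifold carry an invariant Einstein--Weyl
structure that is not closed? Can such a structure exist, even locally, with
non-positive scalar curvature?}
\smallbreak

\noindent
On compact manifolds the basic tool is due to Gauduchon and Tod
\cite{Ga1,Tod,Ga2}.

\begin{thm*}
The conformal class of a compact Einstein--Weyl manifold of dimension
$n\geq3$ contains a metric whose Lee form is coclosed. For this metric the
Lee form is dual to a Killing field.
\end{thm*}

\noindent
Its proof integrates by parts. In the presence of symmetry, unimodularity of
the group can replace compactness; see \cite{Bon} for cohomogeneity one, and
\cite{CLZ,Lim} for the related quasi-Einstein equation. Without unimodularity
the conclusion is false in the invariant gauge. The solvmanifolds of Chiossi
and Fino \cite{CF}, which are conformal to the $G_2$ metrics of \cite{GLPS},
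carry left-invariant Einstein--Weyl structures whose Lee form is closed and
not Killing. The closest work on the Question is that of del Barco, Moroianu
and Schichl \cite{BMS}. They treat compact solvmanifolds, and left-invariant
structures on nilpotent groups, on almost abelian groups and on solvable
groups of dimension three. To our knowledge the Question has remained open for
general solvable groups, and a fortiori for general homogeneous spaces.

We answer both parts in the negative, in every dimension and with no
assumption on the group (Theorem \ref{main}). A locally homogeneous non-closed
Einstein--Weyl structure has, in its invariant gauge, Killing Lee form and
positive Ricci curvature. This gives a trichotomy for homogeneous Weyl
structures parallel to the Riemannian one (Theorem \ref{signs}). Closed
structures belong to the theory of conformally Einstein metrics, for which see
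\cite{C+,PW}, and we do not classify them here.

Our model case is the setting of Agricola, Chiossi and Fino \cite{ACF}. They study
parallel spinors with torsion on rank-one solvable extensions. They pass to
the conformally related Ricci-flat metric, and examine the equation first
along the extension direction, where it becomes algebraic and gives a
reduction theorem. We are not given such a direction, but the modular
character of the symmetry algebra supplies one. We absorb the component of the
Lee form along it into a conformal change, and treat the remaining component
as the unknown. The result is again a reduction theorem: a counterexample
would have to be a rank-one solvable extension of a nilpotent group, with
tightly constrained curvature (Reduction Theorem \ref{red}). These extensions
are excluded in Section \ref{sec:main}. Section \ref{sec:ex} gives examples
showing that the hypotheses are needed.

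\section{General set-up}\noindent
Manifolds are connected and of dimension $n\geq3$, and metrics are positive
definite until Section \ref{sec:ex}. The metric identifies vectors with
covectors, and bilinear forms with endomorphisms. For endomorphisms we put
$\la A,B\ra=\tr(AB^{\top})$.

\subsection{Background on Weyl structures}\label{sec:weyl}
A Weyl structure is a conformal class with a torsion-free connection
$\nabla^W$ preserving it. Choose a metric $g$ in the class, called a
\emph{gauge}, with Levi-Civita connection $\nabla$. Then
\[
\nabla^W_XY=\nabla_XY+\theta(X)Y+\theta(Y)X-g(X,Y)\theta
\]
for a $1$-form $\theta$, the Lee form. The $2$-form $d\theta$ does not depend
on the gauge, and the structure is \emph{closed} if $d\theta=0$. With
$S=\sym\nabla\theta$, the symmetric part of the Ricci tensor of $\nabla^W$ is
\begin{equation}\label{ricW}
\Ric-(n-2)(S-\theta\otimes\theta)-\bigl(\dv\theta+(n-2)|\theta|^2\bigr)g .
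\end{equation}
Its $g$-trace is the scalar curvature $s^W$, whose sign is gauge independent.
The Einstein--Weyl condition is thus the case $m=n-2$ of
\begin{equation}\label{E}
\Ric=m\,(S-\theta\otimes\theta)+\Lambda g .
\end{equation}
We allow any real constant $m\geq n-2$. In terms of $X=-m\theta$, equation
\eqref{E} is the quasi-Einstein equation with parameter $-m$.

A Weyl structure is \emph{homogeneous} if its automorphism group is
transitive. It is \emph{locally homogeneous} if its local infinitesimal
automorphisms span every tangent space. We use the same words for a pair
$(g,\theta)$. If a locally homogeneous Weyl structure is not closed, then
$d\theta$ vanishes nowhere, and there is exactly one gauge with $|d\theta|=1$.
All local automorphisms preserve this gauge and its Lee form. We call it, or
any constant multiple of it, the \emph{invariant gauge}.

\subsection{Invariant vector fields}
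Let $(g,\theta)$ be a locally homogeneous solution of \eqref{E}. We work on a
small neighbourhood of a point $o$. Let $\g$ be the Lie algebra of Killing
fields on it that preserve $\theta$, and let $\kk$ be the subalgebra of those
vanishing at $o$. A tensor field is \emph{invariant} if $\g$ preserves it.
Invariant functions, such as $\Lambda$, $|\theta|$ and $\dv\theta$, are
constant.

The algebra $\kk$ acts on $\g$ by endomorphisms that are skew for the norm
$|V_o|^2+|(\nabla V)_o|^2$. If $X$ is invariant, $V,W\in\g$ and $V_o=X_o$,
then
\begin{equation}\label{bracket}
\la\nabla_WX,W\ra=\la\nabla_VW,W\ra=\la[V,W],W\ra\qquad\text{at }o,
\end{equation}
because $[W,X]=0$ and $\nabla V$ is skew.

\begin{lem}\label{eta}
There is a closed invariant $1$-form $\eta$ with $\eta(V)=\tr\ad V$ for all
$V\in\g$. Every invariant vector field $X$ satisfies $\dv X=\eta(X)$.
\end{lem}

\begin{proof}
The functional $\tr\ad$ vanishes on every isotropy algebra, so $\eta$ is well
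defined. It vanishes on $[\g,\g]$, so $\eta$ is closed and invariant. Write
$\g=\kk\oplus\mathfrak p$ with $[\kk,\mathfrak p]\subset\mathfrak p$, and
choose $V\in\mathfrak p$ with $V_o=X_o$. Summing \eqref{bracket} over a basis
of $\mathfrak p$ that is orthonormal at $o$ gives $\dv X=\tr\ad V$, since
$\ad V$ maps $\kk$ into $\mathfrak p$.
\end{proof}

For invariant vector fields $X,Y$ the Ricci identity reads
\begin{equation}\label{ricci}
\Ric(X,Y)=\dv(\nabla_XY)-\tr(\nabla X\circ\nabla Y).
\end{equation}
The scalar curvature is constant, so $\dv\Ric=0$. By \eqref{E} this means
$\dv S=(\dv\theta)\theta+\nabla_\theta\theta$. Evaluated on an invariant field
$X$, it becomes
\begin{equation}\label{bianchi}
\dv(SX)-\la S,\nabla X\ra=(\dv\theta)\la\theta,X\ra+\la\nabla_\theta\theta,X\ra .
\end{equation}
We also have $2\dv S=-\nabla^*\nabla\theta+\Ric(\theta)$. Pair this with
$\theta$ and use that $|\theta|$ is constant, so that $S(\theta,\theta)=0$.
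The result is the Bochner formula
\begin{equation}\label{bochner}
|\nabla\theta|^2=|\theta|^2\bigl(\Lambda-m|\theta|^2-2\dv\theta\bigr).
\end{equation}

The unimodular case now follows from the familiar argument of the compact
theory.

\begin{lem}\label{unimod}
If $\eta=0$ and $d\theta\neq0$, then $S=0$ and $\Lambda>m|\theta|^2$. In
particular $\Ric>0$.
\end{lem}

\begin{proof}
All invariant fields are divergence-free, so \eqref{bianchi} with $X=\theta$
gives $S=0$. Since $\nabla\theta\neq0$, \eqref{bochner} gives
$\Lambda>m|\theta|^2$. Hence $\Ric=\Lambda g-m\,\theta\otimes\theta$ is
positive definite.
\end{proof}

\subsection{The modular direction}
Suppose now that $\eta\neq0$, and let $\nu$ be either of the unit fields
proportional to $\eta$. It is closed, so $\nabla_\nu\nu=0$ and $\nu^\perp$ is
integrable. The integral hypersurfaces will be called \emph{leaves}, and a hat
denotes their intrinsic quantities. Let $L=\nabla\nu|_{\nu^\perp}$ be the
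shape operator and $h=\tr L=\eta(\nu)\neq0$. By Lemma \ref{eta},
\begin{equation}\label{div}
\dv X=h\la X,\nu\ra\qquad\text{for invariant }X .
\end{equation}

Let $\mathfrak r$ be the radical of $\g$, and put $\n=[\g,\mathfrak r]$. This
is a nilpotent ideal and $\g/\n$ is reductive \cite[Ch.~I, \S\S5--6]{Bou}. The
fields in $\n$ are tangent to the leaves. If $V\in\n\cap\kk$, then $\ad V$ is
both nilpotent and skew, so it is zero. Thus $V_o=0$ and $(\nabla V)_o=0$,
whence $V=0$. So evaluation at $o$ identifies $\n$ with a subspace
$\mathcal V\subset\nu_o^\perp$. Let $\mathcal H$ be its orthogonal complement
in $\nu_o^\perp$, and put $k=\dim\mathcal H$.

\begin{lem}\label{count}
\begin{itemize}
\item[(i)] $|I-L|^2\geq k$.
\item[(ii)] If $k\leq1$, the leaves have non-positive scalar curvature.
\item[(iii)] If $k=0$, then $(g,\theta)$ is locally a left-invariant pair on a
group $\R\ltimes N$ with $N$ nilpotent, and the leaves are the cosets of $N$.
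\end{itemize}
\end{lem}

\begin{proof}
Take $V\in\g$ with $V_o=\nu_o$. By \eqref{bracket}, the trace of $L$ over
$\mathcal V$ is $\tr(\ad V|_\n)$. This equals $\tr\ad V=h$, because $\g/\n$ is
unimodular. So the trace of $L$ over $\mathcal H$ is zero, and that of $I-L$
is $k$. The Cauchy--Schwarz inequality gives (i).

If $k=0$, then $\n$ acts simply transitively on the leaf through $o$. If
$k=1$, the same holds for the solvable subalgebra $\n\oplus\R W$, where
$W\in\g$ and $W_o$ spans $\mathcal H$. Left-invariant metrics on solvable
groups have non-positive scalar curvature \cite[Theorem 3.1]{Mil}, which
proves (ii). Finally, for $k=0$ the subalgebra $\R V\oplus\n$ acts simply
transitively near $o$, which proves (iii).
\end{proof}

\section{Reduction theorem for non-closed solutions}\label{sec:red}\noindent
In this section $\eta\neq0$ and $d\theta\neq0$. Put $a=\theta(\nu)$. Then
$S(\nu,\nu)=0$, and $\Ric(\nu,\nu)=-|L|^2$ by \eqref{ricci}. Hence
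\[
\Lambda=ma^2-|L|^2,\qquad\dv\theta=ah .
\]
If $a$ were zero, the right-hand side of \eqref{bochner} would be negative.
So we may multiply $g$ by a constant, and choose the sign of $\nu$, to arrange
that $a=-1$. Thus
\[
\theta=\beta-\nu,\qquad\beta\perp\nu ,
\]
and $\beta\neq0$ because $\nu$ is closed.

The conformal change that removes $-\nu$ from the Lee form turns the shape
operator of the leaves into a multiple of $D=I-L$. We describe everything in
terms of $D$, using the notation
\begin{gather*}
b=|\beta|,\qquad u=\beta/b,\qquad p=\la Du,u\ra,\qquad q=\tr D,\qquad Q=|D|^2,\\
\eps=n-1-m\leq1,\qquad t=h-m=\eps-q,\\
B=\hn\beta,\qquad P=\sym B-\beta\otimes\beta,\qquad
U=(2-L)\beta+\nabla_\nu\beta,\qquad\dot L=\nabla_\nu L .
\end{gather*}

\begin{lem}\label{ids}
The following identities hold, the last one for every invariant $X\perp\nu$:
\begin{gather}
q-Q=b^2\bigl((1-p)+\tfrac m2(1+p)\bigr),\label{I1}\\
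|\hn u|^2+|\nabla_\nu u|^2+|Du|^2+Q+mb^2=1+\eps,\label{I2}\\
\widehat{\Ric}=(q-Q)I-tD+\dot L+mP,\label{I3}\\
\la(t+L)U+\nabla_\nu U,X\ra=2\la P,\hn X\ra .\label{I4}
\end{gather}
\end{lem}

\begin{proof}
For $X\perp\nu$ we have
\begin{equation}\label{blocks}
\nabla_X\theta=(B-L)X-\la L\beta,X\ra\nu,\qquad
\nabla_\nu\theta=\nabla_\nu\beta .
\end{equation}
So $S$ restricts to $\sym B-L$ on the leaves, and
$\sigma:=S\nu=\frac12(\nabla_\nu\beta-L\beta)$. Note that $U=2(\sigma+\beta)$.

Let $X\perp\nu$ be invariant. By \eqref{ricci} and \eqref{div},
$\Ric(X,\nu)=-\la L,\hn X\ra$. Comparison with \eqref{E} gives
\begin{equation}\label{mixed}
\la L,\hn X\ra=-\tfrac m2\la U,X\ra,\qquad\text{so that}\qquad
\la L,B\ra=-\tfrac m2(1+p)b^2 .
\end{equation}
Equation \eqref{bianchi}, evaluated on $\nu$, reads
\begin{equation}\label{onnu}
|L|^2-\la L,B\ra=h-(1-p)b^2 .
\end{equation}
Since $h-|L|^2=q-Q$, this proves \eqref{I1}.

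By \eqref{blocks}, formula \eqref{bochner} says that
\[
|B-L|^2+|L\beta|^2+|\nabla_\nu\beta|^2=(1+b^2)\bigl(2h-|L|^2-mb^2\bigr).
\]
Using \eqref{onnu} and $2h-|L|^2=m+\eps-Q$, we obtain
\[
|B|^2+|L\beta|^2+|\nabla_\nu\beta|^2=b^2\bigl(2(1-p)+\eps-Q-mb^2\bigr).
\]
As $|L\beta|^2=(1-2p)b^2+|D\beta|^2$, this is \eqref{I2}.

The Gauss and Riccati equations give
$\Ric|_{\nu^\perp}=\widehat{\Ric}-\dot L-hL$. Together with \eqref{E} and
$\Lambda=q-Q-t$, this yields \eqref{I3}.

Finally, evaluate \eqref{bianchi} on an invariant $X\perp\nu$. Inner products
of invariant fields are constant, so derivatives can be moved across them. The
left-hand side is
\begin{multline*}
h\la\sigma,X\ra-\la\sym B-L,\hn X\ra-\la\sigma,\nabla_\nu X-LX\ra\\
=\la(h+L+\nabla_\nu)\sigma,X\ra-\la\sym B,\hn X\ra+\la L,\hn X\ra .
\end{multline*}
The right-hand side is
\[
-\la(h+L+\nabla_\nu)\beta,X\ra-\la\beta\otimes\beta,\hn X\ra .
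\]
Equating the two and inserting \eqref{mixed} gives \eqref{I4}.
\end{proof}

Denote the scalar curvature of the leaves by $-\kappa$, and put
$\tau=(n-1)(q-Q)-mb^2$.

\begin{redthm}\label{red}
Let $(g,\theta)$ be a locally homogeneous solution of \eqref{E} with
$m\geq n-2$, $\eta\neq0$ and $d\theta\neq0$, normalised as above. Then it is
locally a left-invariant pair on a group $\R\ltimes N$ with $N$ nilpotent, and
the leaves are the cosets of $N$. Moreover:
\begin{itemize}
\item[(A)] $0\leq Q<q\leq1-t$ and $t>0$;
\item[(B)] $\kappa\geq0$ and $\kappa+\tau=qt$;
\item[(C)] $mb^2\leq\tau$ and $m^2b^2\leq4\tau/t$.
\end{itemize}
\end{redthm}

\begin{proof}
Identity \eqref{I2} gives $|Du|^2+Q<1+\eps\leq2$. Both $|Du|^2$ and $Q$ are at
least $p^2$. Hence
\[
Q<2,\qquad|p|<1,\qquad m<n .
\]
By \eqref{I1} we then have $q>Q$ and
\begin{equation}\label{tau}
\tau=b^2\Bigl(\frac{1-p}2\,(2n-2-m)+\frac{1+p}2\,m(n-2)\Bigr)>0 .
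\end{equation}
Since $Q<2$, Lemma \ref{count}(i) gives $k\leq1$, and so $\kappa\geq0$ by
Lemma \ref{count}(ii). Now take the trace of \eqref{I3}. We have
$\tr\dot L=0$ and $\tr B=\dv\beta=0$, so $\kappa+\tau=qt$. This proves (B).

It follows that $qt>0$. As $q>0$, also $t>0$, and $q=\eps-t\leq1-t$. This
proves (A). In particular $Q<1$, so $k=0$ and Lemma \ref{count}(iii) applies.

Since $\eps=q+t>0$, we have $m<n-1$. So both $2n-2-m$ and $m(n-2)$ are at
least $m$, and \eqref{tau} gives $\tau\geq mb^2$. Next, $p^2<q$, $t<1$ and
$m\leq(n-2)(2-\eps)$ imply
\[
1+p\geq\frac{1-p^2}2\geq\frac{t+1-\eps}2\geq\frac{t(2-\eps)}2
\geq\frac{tm}{2(n-2)} .
\]
The second term of \eqref{tau} then gives $\tau\geq m^2b^2t/4$, proving (C).
\end{proof}

\begin{NB}
When $\beta=0$, equation \eqref{onnu} becomes $q=Q$. In the main example of
\cite{ACF}, for instance, $L$ has the eigenvalues $3/5$ and $6/5$, each three
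times, and $q=Q=3/5$. The theorem says that a non-closed solution would be an
extension of the same kind, with a small positive defect $q-Q$.
\end{NB}

\section{Rigidity of non-closed solutions}\label{sec:main}\noindent
We need two facts about nilpotent groups. The second is the inequality by
which one proves that the derivation defining an Einstein solvable extension
is normal; compare \cite{Heb,Lau}.

\begin{lem}\label{nil}
Let $N$ be a nilpotent Lie group with a left-invariant metric of scalar
curvature $-\kappa$.
\begin{itemize}
\item[(i)] Every left-invariant unit field $X$ satisfies
$|\sym\hn X|^2\leq\kappa$ and $|\hn X|^2\leq\frac32\kappa$.
\item[(ii)] Every derivation $\delta$ of the Lie algebra satisfies
$\la\widehat{\Ric},[\delta,\delta^\top]\ra\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mu$ be the Lie bracket and $(e_i)$ an orthonormal basis with $e_1=X$.
Put $|\mu|^2=\sum_{i,j}|[e_i,e_j]|^2$, and
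$A\cdot\mu=A\mu(\cdot,\cdot)-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot)$ for an
endomorphism $A$. The Ricci tensor of $N$ is given by
$\la\widehat{\Ric},A\ra=\frac14\la A\cdot\mu,\mu\ra$, see \cite{Lau}. In
particular $\kappa=\frac14|\mu|^2$.

We have $\sym\hn X=-\sym\ad X$, and $\ad X$ is nilpotent. Therefore
\[
|\sym\hn X|^2=\tfrac12|\ad X|^2\leq\tfrac14|\mu|^2=\kappa .
\]
The skew part of $\hn e_l$ has entries $\pm\frac12\la[e_i,e_j],e_l\ra$, so
$\sum_l|\hn e_l|^2=\frac12|\mu|^2+\frac14|\mu|^2=3\kappa$. Each $\hn_{e_j}$ is
a skew matrix in the basis $(e_i)$, so its first column carries at most half
of its squared norm. Summing over $j$ gives $|\hn X|^2\leq\frac32\kappa$.

For (ii), $\delta\cdot\mu=0$ implies
$4\la\widehat{\Ric},[\delta,\delta^\top]\ra=|\delta^\top\cdot\mu|^2$.
\end{proof}

\begin{thm}\label{main}
Let $(g,\theta)$ be a locally homogeneous solution of \eqref{E} in dimension
$n\geq3$, with $m\geq n-2$. Then either
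\begin{itemize}
\item[a)] $\theta$ is closed, or
\item[b)] $\theta$ is dual to a Killing field and $\Ric>0$.
\end{itemize}
In particular, a locally homogeneous Einstein--Weyl structure that is not
closed satisfies {\rm b)} in its invariant gauge, and has $s^W>0$.
\end{thm}

\begin{proof}
Assume $d\theta\neq0$. If $\eta=0$, Lemma \ref{unimod} gives b). When $m=n-2$
it also gives $s^W=n(\Lambda-m|\theta|^2)>0$, by \eqref{ricW}. It remains to
show that the situation of Reduction Theorem \ref{red} cannot occur.

We work on $\R\ltimes N$ with left-invariant fields. Let $K$ be the skew
endomorphism $X\mapsto\nabla_\nu X$ of the Lie algebra of $N$. Then
$\dot L=[K,L]$, and $\delta=L-K=-\ad\nu$ is a derivation. Write
\[
Y=Ku,\qquad Du=pu+Z,\qquad y=|Y|,\qquad z=|Z| .
\]
Both $Y$ and $Z$ are orthogonal to $u$. Let $D'$ be the compression of $D$ to
$u^\perp$, and put $w=|D'|$. Then
\begin{equation}\label{Q}
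Q=p^2+2z^2+w^2<1 .
\end{equation}
We shall bound $y^2-z^2-w^2$ from below and from above, and find the two
bounds incompatible.
\medbreak

\noindent\textbf{The lower bound.}
By \eqref{I2} and \eqref{Q},
\[
y^2-z^2-w^2=1+\eps-2Q-mb^2-|\hn u|^2 .
\]
Here $1+\eps-2Q>2\eps-2q=2t$. By (B), (C) and Lemma \ref{nil}(i),
\[
mb^2+|\hn u|^2\leq\tau+\tfrac32\kappa\leq\tfrac32qt\leq\tfrac32(1-t)t .
\]
Therefore
\begin{equation}\label{lower}
y^2-z^2-w^2>\tfrac12\,t(1+3t).
\end{equation}

\noindent\textbf{The size of $\dot L$.}
Since $\la B\beta,\beta\ra=0$, Lemma \ref{nil}(i) gives
\begin{equation}\label{P}
|P|^2=|\sym B|^2+b^4\leq b^2(\kappa+b^2).
\end{equation}
We have $[\delta,\delta^\top]=-2\dot L$, so
$\la\widehat{\Ric},\dot L\ra\leq0$ by Lemma \ref{nil}(ii). The commutator
$\dot L=[K,L]$ is orthogonal to $I$ and to $D$. Pairing \eqref{I3} with
$\dot L$ therefore gives $|\dot L|^2+m\la P,\dot L\ra\leq0$. With (B), (C) and
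\eqref{P} we conclude that
\begin{equation}\label{Ldot}
|\dot L|\leq m|P|\leq mb\sqrt\kappa+mb^2
\leq2\sqrt{\tau\kappa/t}+\tau\leq q\sqrt t+\tau .
\end{equation}

\noindent\textbf{The upper bound.}
The left-hand side of \eqref{I4} is $\la(t+L+K)(2-L+K)\beta,X\ra$, and
\[
(t+L+K)(2-L+K)=(t+1)I+tD-D^2+(t+2)K-\dot L+K^2 .
\]
Take $X=Y$ and divide by $b$. Since $\la u,Ku\ra=\la K^2u,Ku\ra=0$, we get
\[
(t+2)y^2=\la(D^2-tD)u,Y\ra+\la\dot Lu,Y\ra+\tfrac2b\la P,\hn Y\ra .
\]
We estimate the three terms in turn.

The component of $(D^2-tD)u$ orthogonal to $u$ is $(p-t)Z+D'Z$. As $|p|<1$ and
$z^2<\frac12$, the first term is at most $\bigl((1+t)z+w/\sqrt2\,\bigr)y$. The
second is at most $|\dot L|\,y/\sqrt2$, because $\dot L$ is symmetric and
$Y\perp u$. As $P$ is symmetric, Lemma \ref{nil}(i) and \eqref{P} bound the
third by
\[
2\sqrt{\kappa(\kappa+b^2)}\;y\leq(2\kappa+b^2)y\leq(2\kappa+\tau)y .
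\]
The last step uses (C) and $m\geq1$. Combining these estimates with
\eqref{Ldot} and (B), we find
\[
(t+2)y\leq(1+t)z+\frac w{\sqrt2}+E,\qquad E=q\sqrt{t/2}+2qt .
\]
This holds trivially if $y=0$. Now
$(t+2)^2=(1+t)^2+\frac12+(2t+\frac52)$, so the Cauchy--Schwarz inequality
gives
\[
y^2\leq z^2+w^2+\frac{E^2}{2t+\frac52} .
\]
Moreover $E^2\leq q^2t+8q^2t^2\leq t(1-t)(1+8t)$ by (A). Thus
\begin{equation}\label{upper}
y^2-z^2-w^2\leq\frac{2t(1-t)(1+8t)}{5+4t} .
\end{equation}

Since $t>0$, the bounds \eqref{lower} and \eqref{upper} together give
\[
(1+3t)(5+4t)<4(1-t)(1+8t),\qquad\text{that is,}\qquad44t^2-9t+1<0 .
\]
This quadratic has discriminant $-95$, so it is positive for all $t$. The
contradiction proves the theorem.
\end{proof}

\section{The three signs of the scalar curvature}\noindent
We now turn to globally homogeneous structures. For these, $s^W$ is positive,
zero or negative throughout.

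\begin{thm}\label{signs}
Let $M$ be a homogeneous Einstein--Weyl manifold of dimension $n\geq3$.
\begin{itemize}
\item[(a)] If $s^W>0$, then $M$ is compact and $\pi_1(M)$ is finite.
\item[(b)] If $s^W=0$, then the structure is closed, and $\nabla^W$ is locally
the Levi-Civita connection of a Ricci-flat metric.
\item[(c)] If $s^W<0$, then $\nabla^W$ is the Levi-Civita connection of a
homogeneous Einstein metric, and $M$ is diffeomorphic to $\R^n$.
\end{itemize}
Non-closed structures occur only in case {\rm(a)}.
\end{thm}

\begin{proof}
Suppose the structure is not closed. By Theorem \ref{main} we have $s^W>0$,
and the invariant gauge has $\Ric>0$. This gauge is homogeneous, so it is
complete and its Ricci curvature has a positive lower bound. Myers' theorem
gives (a).

Suppose the structure is closed. Then $\nabla^W$ is locally the Levi-Civita
connection of an Einstein metric $g'$ in the conformal class. If $s^W=0$, this
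is (b). Otherwise there is a unique gauge $g$ with $|s^W|=1$, and it is
preserved by all automorphisms. The scalar curvature of $g'$ is constant, so
$g$ is locally a constant multiple of $g'$. Hence $g$ is a homogeneous
Einstein metric with Levi-Civita connection $\nabla^W$. In the positive case
Myers' theorem applies again. In the negative case we use the theorem of
B\"ohm and Lafuente \cite{BL}: a connected homogeneous Einstein manifold of
negative scalar curvature is diffeomorphic to a Euclidean space.
\end{proof}

\begin{cor}
A connected Lie group of dimension at least three that carries a
left-invariant non-closed Einstein--Weyl structure is compact and semisimple.
In particular, every left-invariant Einstein--Weyl structure on a solvable Lie
group of dimension at least three is closed.
\end{cor}

\begin{proof}
A compact connected Lie group with finite fundamental group is semisimple.
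\end{proof}

\begin{cor}
Every homogeneous Einstein--Weyl structure in dimension four is closed.
\end{cor}

\begin{proof}
Otherwise the universal cover is compact and simply connected, so its Euler
characteristic is at least $2$. But the Lee form of the invariant gauge has
constant non-zero length, which is impossible on such a manifold.
\end{proof}

\section{Lorentzian solutions and smaller coefficients}\label{sec:ex}\noindent
A single family shows that neither the signature nor the bound on $m$ can be
dropped from Theorem \ref{main}.

\begin{thm}\label{examples}
Let $m\neq2$ be real, and suppose that $\varrho=(n-2)(m-4)-(m-2)^2$ is not
zero. Then
\begin{gather*}
g=dr^2+\varrho\,e^{4(m-2)r}dx_1^2+e^{2(m-4)r}\bigl(dx_2^2+\dots+dx_{n-1}^2\bigr),\\
\theta=(2-m)\,dr+\varrho\,e^{2(m-2)r}dx_1
\end{gather*}
is a left-invariant solution of \eqref{E} on a solvable group
$\R\ltimes\R^{n-1}$, with $\Lambda=(4-m)\varrho$. The form $\theta$ is neither
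closed nor Killing.
\end{thm}

\begin{proof}
Put $c_1=2(m-2)$ and $c_i=m-4$ for $i\geq2$, and let $a=2-m$ and
$h=\sum c_i$. Both tensors are preserved by the translations in $x$ and by the
maps $(r,x_i)\mapsto(r+s,e^{-c_is}x_i)$. The Ricci endomorphism is diagonal,
with entries $-\sum c_i^2$ and $-hc_i$. With $\beta=\theta-a\,dr$ we have
$g(\beta,\beta)=\varrho$. The only off-diagonal entry of
$S-\theta\otimes\theta$ is $-(\frac12c_1+a)\beta(\partial_{x_1})$, and it
vanishes. The diagonal entries of \eqref{E} are
\[
ma^2-\sum c_i^2=\Lambda,\qquad m\varrho-c_1(h+ma)=\Lambda,\qquad
-c_i(h+ma)=\Lambda\quad(i\geq2).
\]
Since $h+ma=\varrho$, all of them hold with $\Lambda=(4-m)\varrho$. Finally
$d\theta=c_1\,dr\wedge\beta$, and the endomorphism $S$ has the diagonal entry
$ac_1$; both are non-zero.
\end{proof}

For $m=n-2$ one finds $\varrho=-4$. So in every dimension $n\neq4$ we obtain a
non-closed left-invariant Einstein--Weyl structure of Lorentzian signature on
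a solvable group.

\begin{NB}
For $m=n-2-\gamma$ with $\gamma>0$ one has $\varrho=\gamma(m-4)-4$. The metric
is then Riemannian as soon as $n>6+\gamma+4/\gamma$. Hence there is no
$\gamma>0$ for which Theorem \ref{main} holds, in all dimensions, under the
weaker hypothesis $m\geq n-2-\gamma$.
\end{NB}

\noindent
The argument does not cover negative $m$, which includes the equation of
extremal horizons, $m=-2$. The identities of Lemma \ref{ids} remain valid
there whenever $\theta(\nu)\neq0$, but \eqref{I2} no longer bounds $Q$. We do
not know whether the alternative of Theorem \ref{main} between closed and
Killing forms persists in that range.

\end{document}
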